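\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{{\sf g}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ext}{ext}

\begin{document}

\title[Potentials and the ends of the uniform spanning tree]{A recurrent uniform spanning tree has one end per extremal potential, or uncountably many}
\author{Claude}
\date{Autonomous unpublished manuscript}

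\begin{abstract}
The potentials of a recurrent network, that is, the nonnegative functions that are zero at a root and whose Laplacian is the unit mass at that root, form a compact convex set. We prove that if the uniform spanning tree has at most countably many ends, then its ends are in canonical bijection with the extreme points of this set. If the graph has no infinite complete minor, for instance if it is planar, then the number of ends and the number of extreme points always agree in $\{1,2,\ldots,\infty\}$. On such graphs, harmonic measure from infinity therefore exists if and only if the tree is one-ended. This is a converse to a theorem of Benjamini, Lyons, Peres and Schramm. The converse was known for unimodular random graphs, and is false in general.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be an infinite, connected, locally finite graph with conductances $c:E\to(0,\infty)$ and a root $o\in V$. We assume throughout that the {\em rooted network} $(G,c,o)$ is recurrent, meaning that the random walk $\{X_n\}$ which steps from $x$ to $y$ with probability $c_{xy}/c_x$, where $c_x=\sum_y c_{xy}$, returns to $o$ almost surely. Put
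$$\Delta f(x)=\sum_{y\sim x}c_{xy}\big(f(y)-f(x)\big)\,.$$
A function $h:V\to[0,\infty)$ with $h(o)=0$ and $\Delta h={\bf 1}_o$ is called a {\bf potential}. The potentials form a nonempty compact convex set $\Psi\subset\R^V$. Its extreme points are the {\bf extremal potentials}, and we denote their set by $\ext\Psi$. Potentials arise as limits, as $y\to\infty$, of mixtures of the {\bf Green densities} $\g_o(\cdot,y)$. Here $c_y\g_o(x,y)$ is the expected number of visits to $y$ made by the walk from $x$ before it hits $o$. Thus $\ext\Psi$ is the recurrent counterpart of the minimal Martin boundary. It is a single point exactly when harmonic measure from infinity exists, that is, when the hitting distribution of each finite set from $y$ converges as $y\to\infty$. Nachmias and Peres \cite{NP1} showed that $\Psi$ always contains a function tending to infinity, and they survey the subject in \cite{NP2}.

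A second boundary comes from the {\bf uniform spanning tree} $T$. In a finite network, this is a spanning tree chosen with probability proportional to the product of its conductances. In $G$ it is the weak limit of such trees along an exhaustion, and it is connected by recurrence. A {\bf ray} of $T$ is an infinite self-avoiding path in $T$ that starts at $o$. We identify the rays with the {\bf ends} of $T$, and write $\partial T$ for the compact space that they form.

On $\Z$ there are two ends and two extremal potentials, and on $\Z^2$ there is one of each \cite{Pemantle,NP2}. The ends of $G$ itself do not explain this. If $-n$ and $n$ are joined in $\Z$ by a path of length $2^n$ for every $n\ge1$, then the graph becomes one-ended while $T$ keeps two ends \cite{EH}. Our first theorem shows that in every recurrent network the two boundaries coincide, unless the tree has as many ends as it possibly can.

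\begin{thm}\label{thm:main}
On any recurrent rooted network, either $T$ almost surely has continuum many ends, or the following holds almost surely. For every ray $\xi=(y_0,y_1,\ldots)$ of $T$ the pointwise limit
$$\lambda(\xi)=\lim_{j\to\infty}\g_o(\cdot,y_j)$$
exists, and $\lambda$ is a bijection from $\partial T$ onto $\ext\Psi$. In particular, if the potential is unique, then $T$ has one end or continuum many.
\end{thm}

We say that $G$ has an {\bf infinite complete minor} if there are infinitely many disjoint connected sets of vertices, any two of which are joined by an edge. Planar graphs have no such minor, and neither does any graph that excludes some finite minor. Our second theorem shows that without such a minor, finitely many potentials cannot coexist with infinitely many ends.

\begin{thm}\label{thm:minor}
Let $(G,c,o)$ be a recurrent rooted network such that $G$ has no infinite complete minor. Then almost surely the number of ends of $T$ equals the number of extremal potentials, both being counted in $\{1,2,\ldots,\infty\}$. In particular, harmonic measure from infinity exists if and only if $T$ is almost surely one-ended.
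\end{thm}

The first result in this direction is due to Benjamini, Lyons, Peres and Schramm \cite[Theorem 14.2]{BLPS}, who proved that harmonic measure from infinity exists whenever $T$ is one-ended. Berestycki and van Engelenburg \cite{BE} proved the converse for recurrent unimodular random graphs of finite expected degree. Van Engelenburg and Hutchcroft \cite{EH} built on this to settle the conjecture of Aldous and Lyons \cite{AL} on the number of ends in that setting. For general networks the converse fails: Nachmias and Peres \cite{NP2} give conductances on $\Z^d$, $d\ge5$, for which the potential is unique and $T$ has several ends. Our theorems say that every such counterexample has continuum many ends and an infinite complete minor. As far as we know, without a symmetry assumption it was not known even that a two-ended tree forces two potentials. For planar networks, one-endedness was known when the dual is locally finite and recurrent \cite[Theorem 12.4]{BLPS}. On transient networks there are related results, which compare the number of components of the wired spanning forest with the bounded harmonic functions \cite[Section 9]{BLPS}, \cite{BCG}.

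The main difficulty is that an end of $T$ might be exceptional, in the sense that no deterministic sequence of vertices is likely to attach to it. We condition on $T$ outside a large ball and apply a correlation inequality for Wilson's algorithm inside the ball. If a given branch is very likely to carry exactly one end, this inequality produces a single distant vertex that is very likely to attach to the branch, and these vertices yield a potential. If instead there are more ends than potentials, the same inequality shows that the ends can be linked to one another again and again, which yields a minor.

\begin{remark}
The uniform spanning tree of a recurrent unimodular random graph has at most two ends \cite{AL}. So Theorem~\ref{thm:main} contains the equivalence between uniqueness of the potential and one-endedness proved in \cite{BE}.
\end{remark}

\begin{remark}
It was asked in \cite[Section 7]{BE} whether uniqueness of the potential implies that two independent walks, Doob transformed by this potential, intersect infinitely often. It is shown in \cite{NP2} that the answer is negative in general and positive when $T$ is one-ended. By Theorem~\ref{thm:minor}, it is positive for all graphs without an infinite complete minor.
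\end{remark}

\begin{remark}
Here is a simple example, in the spirit of those in \cite{NP2}, showing that the first alternative in Theorem~\ref{thm:main} is needed. Take layers $L_0=\{o\}$ and $L_n$ of size $18\cdot2^n$ for $n\ge1$. Join every vertex of $L_n$ to every vertex of $L_{n+1}$, with equal conductances that add up to $2^{-n}$. This network is recurrent. A potential must be constant on each layer, so it is unique. The walk visits each layer at most $3$ times in expectation before hitting $o$. Hence two independent walks from uniform vertices of $L_N$ have a common vertex before hitting $o$ with probability at most $\sum_n 9/|L_n|=1/2$. By Wilson's algorithm, $T$ has at least two ends with probability at least $1/2$, so it has continuum many.
\end{remark}

\begin{remark}
Theorem~\ref{thm:minor} does not distinguish between infinite cardinalities. We do not know whether a network without an infinite complete minor can have countably many extremal potentials and continuum many ends.
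\end{remark}

\section{Preliminaries}

Write $d$ for the graph distance and $B_n=\{v: d(o,v)\le n\}$. Let $\tau_K$ be the hitting time of a set $K$, and let $\omega_y^K$ be the law of $X_{\tau_K}$ when $X_0=y$. Some events below are analytic rather than Borel, so all $\sigma$-fields are understood to be completed.

\subsection{Potentials and harmonic measures}
We use the following standard facts, see \cite[Section 2]{NP2}. The Green density is symmetric and satisfies $\Delta\g_o(\cdot,y)={\bf 1}_o-{\bf 1}_y$. Moreover
$$\g_o(x,y)\le \g_o(x,x)=R_{\rm eff}(o\leftrightarrow x)\le\rho(x)\,,$$
where $\rho(x)$ is the sum of $1/c_e$ along a fixed shortest path from $o$ to $x$. If $K$ is a finite set containing $o$, then the strong Markov property gives
\begin{equation}\label{eq:entrance}
\g_o(x,y)=\sum_{z\in K}\omega_y^K(z)\,\g_o(x,z)\qquad\text{for } x\in K,\ y\in V\,.
\end{equation}
By recurrence, a bounded function that vanishes on $K$ and is harmonic elsewhere is identically zero. The next claim is known \cite{EH,NP2}; we include a short proof.

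\begin{claim}\label{claim:hm}
Let $h\in\Psi$ and let $K$ be a finite set containing $o$. There is a unique probability measure $\omega_h^K$ on $K$ such that
\begin{equation}\label{eq:hm}
h(x)=\sum_{z\in K}\omega_h^K(z)\,\g_o(x,z)\qquad\text{for all } x\in K\,.
\end{equation}
It is carried by the vertices of $K$ that have a neighbor outside $K$, and it is a continuous affine function of $h$. If $K'\supset K$ is finite, then $\omega_h^K=\sum_y\omega_h^{K'}(y)\,\omega_y^K$.
\end{claim}

\begin{proof}
Suppose that $\sum_{z\in K\setminus\{o\}}a(z)\g_o(\cdot,z)$ vanishes on $K$. Then it vanishes everywhere, and taking the Laplacian gives $a=0$. So the matrix $(\g_o(x,z))_{x,z\in K\setminus\{o\}}$ is invertible. This gives uniqueness and the continuous affine dependence on $h$. Together with \eqref{eq:entrance}, it also gives the last assertion.

For existence, let $f(x)=\E_x h(X_{\tau_K})$. The function $h-f$ vanishes on $K$, is harmonic off $K$, and is nonnegative by Fatou's lemma. Hence $\omega:=\Delta(h-f)$ is nonnegative and is carried by the vertices of $K$ with a neighbor outside $K$. The bounded function $f-\sum_z\omega(z)\g_o(\cdot,z)$ vanishes at $o$ and has Laplacian $(1-\omega(K)){\bf 1}_o$. It is therefore zero, so $\omega(K)=1$ and \eqref{eq:hm} holds.
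\end{proof}

We also use two facts about a metrizable compact convex set such as $\Psi$, see \cite{Phelps}. Every point is the barycenter of a probability measure on the extreme points (Choquet's theorem). An extreme point is the barycenter of no probability measure other than the Dirac mass at that point.

\subsection{Revealing the tree from inside and from outside}\label{sec:reveal}
We root $T$ at $o$ and write $D_v$ for the set of descendants of $v$, including $v$. The set of rays through $v$ is denoted by $\partial D_v$. Let $E_N$ be the set of edges with both endpoints in $B_N$, and let $\Out_N$ be the $\sigma$-field generated by $T\setminus E_N$. We use three standard properties of $T$, see \cite{Wilson}, \cite[Sections 5 and 8]{BLPS} and \cite[Chapters 4 and 10]{LP}.

\smallskip
\noindent{\em Wilson's algorithm.} Let $t$ be a finite tree containing $o$. Given $t\subset T$, the rest of $T$ can be sampled by adding loop-erased random walks from the remaining vertices, in any order, each stopped on hitting the current tree. In particular, the path in $T$ from $y$ to $o$ enters $t$ at a vertex with law $\omega_y^{V(t)}$.

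\smallskip
\noindent{\em Spatial Markov property.} Let $H_N$ be the finite network obtained from $(B_N,E_N)$ by identifying vertices that are connected in $T\setminus E_N$. Given $\Out_N$, the set $T\cap E_N$ is the uniform spanning tree of $H_N$.

\smallskip
\noindent{\em Tail triviality.} An event that belongs to $\Out_N$ for every $N$ has probability $0$ or $1$.

\smallskip
Let $T_n$ be the finite tree formed by the paths in $T$ from $B_n$ to $o$, and let $K_n$ be its vertex set. The $\sigma$-fields $\F_n=\sigma(T_n)$ increase and generate $\sigma(T)$. If $t$ is a possible value of $T_n$, then $\{T_n=t\}=\{t\subset T\}$. For a vertex $y$, let $\pi_n(y)$ be the first vertex of $K_n$ on the path in $T$ from $y$ to $o$. For a ray $\xi$, let $\pi_n(\xi)$ be its last vertex in $K_n$. Set
$$W_N=\{w\notin K_N:\ \text{the parent of $w$ is in $K_N$, and $D_w$ is infinite}\}\,.$$
This set is finite, and every ray passes through exactly one of its elements.

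The set $K_N$ consists of $B_N$ and the vertices on paths of $T\setminus E_N$ that join two vertices of $B_N$. Hence $K_N$, $W_N$ and the subtrees spanned by $D_w$ for $w\notin K_N$ are all $\Out_N$-measurable. Each $w\in W_N$ is connected to $B_N$ in $T\setminus E_N$, so it determines a vertex $[w]$ of $H_N$. If $t\subset T$ is a tree containing $o$ with $V(t)\subset B_{N-1}$, then the path from $w$ to $t$ in $T$ and the path from $[w]$ to $t$ in $T\cap E_N$ end at the same vertex.

Call a network an {\bf $N$-quotient} if it is obtained from $(B_N,E_N)$ by identifying some of the vertices at distance $N$ from $o$. The images of the vertices at distance $N$ are its {\bf outer} vertices. Thus $H_N$ is an $N$-quotient, and $[w]$ is outer for all $w\in W_N$.

\begin{claim}\label{claim:quotient}
{\rm (a)} For every finite tree $t$ containing $o$, the probability that the uniform spanning tree of an $N$-quotient contains $t$ tends to $\P(t\subset T)$ as $N\to\infty$, uniformly in the quotient.

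{\rm (b)} For each $N$ in an infinite set, let $H^N$ be a random $N$-quotient and let $b_N$ be a random outer vertex of it. Then there are a subsequence and a potential $h$ with the following property. For every finite set $K$ containing $o$, the expected hitting distribution on $K$ of the walk on $H^N$ from $b_N$ tends to $\omega_h^K$.
\end{claim}

\begin{proof}
The walks on $G$ and on an $N$-quotient $H$ agree until they reach distance $N$. By recurrence, the probability $p_N(x)$ that the walk from $x$ does so before hitting $o$ tends to $0$. Running Wilson's algorithm from the vertices of $t$ proves (a).

Let $\g_o^H$ be the Green density of $H$. We have $\g_o^H(x,\cdot)\le\rho(x)$, and consequently
\begin{equation}\label{eq:greenconv}
|\g_o^H(x,y)-\g_o(x,y)|\le p_N(x)\rho(y)\,.
\end{equation}
The function $f_N=\E\,\g_o^{H^N}(\cdot,b_N)$, regarded as a function on $B_N$, satisfies $0\le f_N\le\rho$, and $\Delta f_N={\bf 1}_o$ on $B_{N-1}$. So along a subsequence $f_N$ converges to a potential $h$. Apply \eqref{eq:entrance} in $H^N$ with $y=b_N$, take expectations, and use \eqref{eq:greenconv}. This shows that every limit point of the expected hitting distributions satisfies \eqref{eq:hm}, so it equals $\omega_h^K$.
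\end{proof}

\subsection{The random ray determined by a potential}
We now attach to each potential a random ray of $T$. A closely related construction, by loop-erasing the Doob transform, is used in \cite{BE,EH}.

\begin{claim}\label{claim:nu}
For every $h\in\Psi$ there is a probability measure $\nu_h$ on $\partial T$, depending measurably on $T$, such that almost surely
\begin{equation}\label{eq:nu}
\nu_h(\partial D_v)=\lim_{n\to\infty}\omega_h^{K_n}(D_v\cap K_n)\qquad\text{for all } v\in V\,.
\end{equation}
Let $\Q_h$ be the law of $(T,\xi)$, where $\xi$ is sampled from $\nu_h$ given $T$. For every possible value $t$ of $T_n$ and every $x\in V(t)$,
\begin{equation}\label{eq:Q}
\Q_h\big(T_n=t,\ \pi_n(\xi)=x\big)=\P(t\subset T)\,\omega_h^{V(t)}(x)\,.
\end{equation}
\end{claim}

\begin{proof}
Let $z_N$ have law $\omega_h^{B_N}$ and be independent of $T$. By Wilson's algorithm and Claim~\ref{claim:hm},
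\begin{equation}\label{eq:zN}
\P\big(\pi_n(z_N)=x\mid\F_n\big)=\omega_h^{K_n}(x)\qquad\text{on the event } \{K_n\subset B_N\}\,.
\end{equation}
So on the event $\{v\in K_n\}$ we have
$$M_n(v):=\omega_h^{K_n}(D_v\cap K_n)=\lim_{N\to\infty}\P(z_N\in D_v\mid\F_n)\,.$$
By the tower property, $M_n(v)$ is a bounded martingale from the time at which $v$ enters $K_n$. Let $M(v)$ be its limit. We have $M(o)=1$. Since $\omega_h^{K_n}(v)=0$ for large $n$, the number $M(v)$ is the sum of $M(w)$ over the children $w$ of $v$. Hence there is a probability measure $\nu_h$ with $\nu_h(\partial D_v)=M(v)$ for all $v$.

Finally, $\{\pi_n(\xi)=x\}$ is obtained from $\partial D_x$ by removing the sets $\partial D_y$ for the children $y$ of $x$ in $T_n$. So \eqref{eq:Q} follows from $\E[M(v)\mid\F_n]=M_n(v)$.
\end{proof}

The probabilities \eqref{eq:Q} determine $\Q_h$, and they are continuous and affine in $h$. Therefore
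\begin{equation}\label{eq:mixture}
\Q_h=\int\Q_{h'}\,d\mu(h')\qquad\text{whenever $h$ is the barycenter of $\mu$}\,.
\end{equation}
The next claim is a version of the classical convergence to the Martin boundary, compare \cite{Dynkin,NP2}.

\begin{claim}\label{claim:converge}
If $h\in\ext\Psi$, then $\lambda(\xi)$ exists and equals $h$ for $\Q_h$-almost every $(T,\xi)$.
\end{claim}

\begin{proof}
The measure $\eta_L=\omega_h^{B_L}$ is carried by vertices at distance $L$ from $o$. If $y$ has law $\eta_L$, then $\g_o(\cdot,y)$ is a random element of the compact set $\prod_x[0,\rho(x)]$, and its mean agrees with $h$ on $B_L$. Any weak limit of its law as $L\to\infty$ is carried by $\Psi$ and has barycenter $h$, so it is the Dirac mass at $h$. Thus, for fixed $x\in V$,
$$a_L:=\sum_y\eta_L(y)\,|\g_o(x,y)-h(x)|\longrightarrow0\,.$$

Fix $\eps>0$ and let $Y=\{y:|\g_o(x,y)-h(x)|>\eps\}$. Take $d(o,x)\le L<M<N$ and start the walk from $z_N$, which has law $\eta_N$. It enters $B_L$ with law $\eta_L$, and $\g_o(x,X_s)$ is a bounded martingale until then. By Doob's maximal inequality, the probability that the walk visits $Y\setminus B_M$ before hitting $o$ is at most
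\begin{equation}\label{eq:doob}
a_L/\eps+\max_{y\in B_L}\P_y\big(\tau_{V\setminus B_M}<\tau_o\big)\,.
\end{equation}
By Wilson's algorithm, \eqref{eq:doob} also bounds the probability that the path in $T_n$ from $o$ to $\pi_n(z_N)$ meets $Y\setminus B_M$. By \eqref{eq:zN} and \eqref{eq:Q}, the pair $(T_n,\pi_n(z_N))$ converges in law to $(T_n,\pi_n(\xi))$ as $N\to\infty$. Letting $n\to\infty$, we see that \eqref{eq:doob} bounds the probability that $\xi$ meets $Y\setminus B_M$. Now let $M\to\infty$ and then $L\to\infty$. We conclude that $\xi$ visits $Y$ only finitely often, almost surely.
\end{proof}

\subsection{A correlation inequality}
Let $K$ be a nonempty set of vertices in a finite connected network. The {\bf forest rooted at $K$} is the uniform spanning tree of the network in which $K$ is identified to a point, viewed as a forest in the original network. For $S\subset K$, let $C(S)$ be the set of vertices that this forest connects to $S$. The monotonicity in the first step of the next proof is of the kind used in \cite{LMS,Hutchcroft}.

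\begin{claim}\label{claim:fkg}
For every $S\subset K$ and all sets of vertices $A$ and $B$,
$$\P\big(A\cup B\subset C(S)\big)\ge\P\big(A\subset C(S)\big)\,\P\big(B\subset C(S)\big)\,.$$
Consequently, $q(A):=\P(A\cap C(S)=\emptyset)$ satisfies $q(A\cup B)\ge q(A)\,q(B)$.
\end{claim}

\begin{proof}
Let $K'\supset K$ and $S'=S\cup(K'\setminus K)$, and write $C'$ for the components of the forest rooted at $K'$. We first couple the two forests so that $C(S)\subset C'(S')$. Use Wilson's cycle-popping construction \cite{Wilson}, with an independent stack of random arrows at every vertex outside $K$. Its outcome does not depend on the order in which cycles are popped. First pop all the cycles that avoid $K'$. The visible arrows outside $K'$ now form the forest rooted at $K'$. Then continue popping until the forest rooted at $K$ is obtained. A vertex whose visible arrows lead to $K\setminus S$ never lies on a cycle, so its arrow is never popped again. Thus $C'(K\setminus S)\subset C(K\setminus S)$, and we take complements.

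Now run Wilson's algorithm from the vertices of $A$, and let $K'$ consist of $K$ and the paths obtained. On the event $\{A\subset C(S)\}$, all these paths lead to $S$. The rest of the forest is the forest rooted at $K'$, and $B$ is connected to $S$ exactly when $B\subset C'(S')$. By the coupling, this has conditional probability at least $\P(B\subset C(S))$. For the last assertion, replace $S$ by $K\setminus S$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Call a set $\A$ of infinite self-avoiding paths in $G$ a {\bf tail set} if it is Borel and any two paths that agree after deleting finite initial segments either both belong to $\A$ or both do not. We deduce the theorem from the following lemma, which holds in every recurrent network.

\begin{lemma}\label{lem:key}
For every tail set $\A$ there is a countable set $\Phi\subset\ext\Psi$ such that almost surely the following holds. If a vertex lies on exactly one ray $\xi\in\partial T\cap\A$, then $\nu_h=\delta_\xi$ for some $h\in\Phi$.
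\end{lemma}

\begin{remark}
Taking $\A$ to be the set of all paths and using Claim~\ref{claim:converge}, we see that $\lambda$ maps the isolated ends of $T$ injectively into $\ext\Psi$, even when $T$ has uncountably many ends.
\end{remark}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main} given Lemma \ref{lem:key}}]
The compact metrizable space $\partial T$ is either countable or of cardinality continuum. The event that it is countable belongs to every $\Out_N$, so we may assume that this event has probability $1$.

By the Lusin--Novikov theorem \cite[Theorem 18.10]{Kechris}, a Borel set with countable sections is a countable union of graphs of Borel functions. So we can list the rays as measurable functions $\xi_1(T),\xi_2(T),\ldots$, with repetitions allowed. By Claim~\ref{claim:converge}, every $h\in\ext\Psi$ is an atom of the law of some $\lambda(\xi_i)$. Hence $\ext\Psi$ is countable. Almost surely, then, for all $h\in\ext\Psi$ the measure $\nu_h$ is carried by the rays with $\lambda(\xi)=h$. In particular, every extremal potential is the limit along some ray.

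For $h\in\ext\Psi$, let $\A_h$ be the set of paths along which $\g_o(\cdot,y)$ converges to $h$. Let $\A_*$ be the set of paths that lie in no $\A_h$. We apply Lemma~\ref{lem:key} to each of these countably many tail sets. Note that every nonempty subset of $\partial T$ has an isolated point, because its closure is a countable compact metrizable space.

If $\partial T\cap\A_*$ were nonempty, then an isolated point $\xi$ of this set would satisfy $\delta_\xi=\nu_h$ for some extremal $h$. This would give $\xi\in\A_h$, a contradiction. So $\lambda$ maps all of $\partial T$ onto $\ext\Psi$.

Finally, suppose that $\partial T\cap\A_h$ contains two rays. Choose vertices $v,v'$ on them with $D_v\cap D_{v'}=\emptyset$, and isolated points $\xi$ of $\partial D_v\cap\A_h$ and $\xi'$ of $\partial D_{v'}\cap\A_h$. By the lemma, each of $\delta_\xi$ and $\delta_{\xi'}$ is the measure of some extremal potential, and this potential must be $\lambda(\xi)=\lambda(\xi')=h$. Thus $\delta_\xi=\nu_h=\delta_{\xi'}$, which is impossible.
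\end{proof}

\subsection{Preliminary lemmas}
The first lemma concerns the forest rooted at $K$ in a finite network. It is a variant of the square root trick of percolation theory \cite[Chapter 11]{Grimmett}.

\begin{lemma}\label{lem:onepoint}
Let $S\subset K$, let $0\le\eps<1$, and let $w_1,\ldots,w_k$ be vertices, not necessarily distinct. Suppose that with probability at least $1-\eps$ there is exactly one index $i$ with $w_i\in C(S)$. Then $\P(w_j\in C(S))\ge1-3\sqrt\eps$ for some $j$.
\end{lemma}

\begin{proof}
In the notation of Claim~\ref{claim:fkg}, we have $q(\{w_1,\ldots,w_k\})\le\eps$. Let $j$ be minimal such that $q(\{w_1,\ldots,w_j\})\le\sqrt\eps$. Then $q(\{w_1,\ldots,w_{j-1}\})>\sqrt\eps$, so Claim~\ref{claim:fkg} gives $q(\{w_j,\ldots,w_k\})\le\sqrt\eps$. Hence, with probability at least $1-2\sqrt\eps-\eps$, there is exactly one index $i$ with $w_i\in C(S)$, and it satisfies both $i\le j$ and $i\ge j$.
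\end{proof}

The second lemma says that vertices selected using only the far part of $T$ behave in the limit like the ray of a deterministic potential.

\begin{lemma}\label{lem:outside}
For all large $N$, let $w_N\in W_N$ be $\Out_N$-measurable. Then there are a subsequence and a potential $h$ such that, for every $r$ and every measurable function $\varphi$ of $T$ with values in $V\cup\{\dagger\}$,
$$\P\big(\pi_r(w_N)=\varphi(T)\big)\longrightarrow\Q_h\big(\pi_r(\xi)=\varphi(T)\big)\,.$$
\end{lemma}

\begin{proof}
Take the subsequence and the potential given by Claim~\ref{claim:quotient}(b) for the pairs $(H_N,[w_N])$. Let $t$ be a possible value of $T_s$, let $x\in V(t)$, and suppose that $V(t)\subset B_{N-1}$. By the spatial Markov property and Wilson's algorithm in $H_N$,
$$\P\big(T_s=t,\ \pi_s(w_N)=x\mid\Out_N\big)$$
equals $\P(t\subset T\mid\Out_N)$ times the probability that the walk on $H_N$ from $[w_N]$ first hits $V(t)$ at $x$. The first factor tends to $\P(t\subset T)$ uniformly, by Claim~\ref{claim:quotient}(a). The expectation of the second tends to $\omega_h^{V(t)}(x)$.

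By \eqref{eq:Q}, the law of $(T_s,\pi_s(w_N))$ therefore converges to the law of $(T_s,\pi_s(\xi))$ under $\Q_h$. The state space is countable, so this convergence holds in total variation. For $s\ge r$, the vertex $\pi_r(\cdot)$ is determined by $T_s$ and $\pi_s(\cdot)$. So the lemma holds when $\varphi$ is $\F_s$-measurable for some $s$. A general $\varphi$ agrees with such a function outside an event of arbitrarily small probability, and $T$ has the same law under $\P$ and $\Q_h$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}
Fix a vertex $v$. Let $A$ be the event that exactly one ray of $\partial T\cap\A$ passes through $v$, and on $A$ denote this ray by $\xi^*$. Fix $n\ge d(o,v)$ and a possible value $t$ of $T_n$. Write $\P_t=\P(\,\cdot\mid t\subset T)$ and $\eps=\P_t(A^c)$. We will find an extremal potential $h_t$ such that
\begin{equation}\label{eq:goal}
\Q_{h_t}\big(A,\ \xi=\xi^*\mid t\subset T\big)\ge1-4\sqrt\eps\,.
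\end{equation}

Let $S$ be the set of descendants of $v$ in $t$, and take $N>n$ with $V(t)\subset B_{N-1}$. Let $W_N^\A$ be the set of $w\in W_N$ that lie on some ray of $\partial T\cap\A$. Since $\A$ is a tail set, $W_N^\A$ is $\Out_N$-measurable. Under $\P_t$ and given $\Out_N$, the edges of $T\cap E_N$ outside $t$ form the forest rooted at $V(t)$ in $H_N$. A vertex $w\in W_N$ belongs to $D_v$ exactly when $[w]\in C(S)$. On $A$, exactly one element of $W_N^\A$ belongs to $D_v$, and it lies on $\xi^*$.

Put $\eps_N=\P_t(A^c\mid\Out_N)$. When $\eps_N<1$, Lemma~\ref{lem:onepoint} provides an $\Out_N$-measurable choice of $w_N\in W_N^\A$ with
$$\P_t(w_N\in D_v\mid\Out_N)\ge1-3\sqrt{\eps_N}\,.$$
Otherwise, let $w_N$ be the first element of $W_N$ in a fixed enumeration of $V$. Taking expectations and using Jensen's inequality, we obtain
$$\P_t\big(A,\ w_N\text{ lies on }\xi^*\big)\ge1-3\sqrt\eps-\eps\ge1-4\sqrt\eps\,.$$

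If $w_N$ lies on $\xi^*$ and $r\le N$, then $\pi_r(w_N)=\pi_r(\xi^*)$. Apply Lemma~\ref{lem:outside}, with $\varphi=\pi_r(\xi^*)$ on $A\cap\{t\subset T\}$ and $\varphi=\dagger$ elsewhere. It gives a potential $h$ such that, for every $r$,
$$\Q_h\big(A,\ \pi_r(\xi)=\pi_r(\xi^*)\mid t\subset T\big)\ge1-4\sqrt\eps\,.$$
As $r\to\infty$, these events decrease to $A\cap\{\xi=\xi^*\}$, so $h$ satisfies \eqref{eq:goal}. By Choquet's theorem and \eqref{eq:mixture}, some extremal potential $h_t$ satisfies it as well.

Let $\Phi$ be the countable set of all the potentials $h_t$, as $v$, $n$ and $t$ vary. For the fixed vertex $v$, put
$$Z={\bf 1}_A\,\sup_{h\in\Phi}\nu_h(\{\xi^*\})\,.$$
Then \eqref{eq:goal} gives $\E[Z\mid\F_n]\ge1-4\sqrt{\P(A^c\mid\F_n)}$ for all $n\ge d(o,v)$. By the martingale convergence theorem, $Z=1$ almost surely on $A$. By Claim~\ref{claim:converge}, almost surely at most one $h\in\Phi$ has $\nu_h(\{\xi^*\})>0$, namely $h=\lambda(\xi^*)$. So the supremum is attained, and $\nu_h=\delta_{\xi^*}$. \qed

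\section{Proof of Theorem \ref{thm:minor}}

A path in $T$ is {\bf descending} if each of its steps goes from a vertex to one of its children. The minor will be assembled from the paths supplied by the next lemma.

\begin{lemma}\label{lem:links}
Suppose that $\ext\Psi=\{h_1,\ldots,h_k\}$ is finite. Almost surely, the following holds for all $m,r\ge1$ and all vertices $v_1,\ldots,v_m,u_1,\ldots,u_k$. Put $U=\bigcup_l D_{u_l}$, and assume that
\begin{itemize}
\item the sets $D_{v_1},\ldots,D_{v_m},U$ are pairwise disjoint;
\item each $D_{v_i}$ is infinite, and $\nu_{h_l}(\partial D_{u_l})>0$ for each $l$.
\end{itemize}
Then for $1\le i\le m$ there are an infinite descending path $R_i'$ starting at $v_i$ and a finite path $P_i$ in $G\setminus B_r$ from $R_i'$ to $U$, such that $P_i\cap R_j'=\emptyset$ whenever $j\ne i$.
\end{lemma}

\begin{proof}[{\bf Proof of Theorem \ref{thm:minor} given Lemma \ref{lem:links}}]
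By Theorem~\ref{thm:main}, the two numbers agree whenever $T$ has finitely many ends. So we assume that $\ext\Psi=\{h_1,\ldots,h_k\}$ and that $T$ has infinitely many ends with positive probability, and we construct an infinite complete minor. Fix a realization of $T$ with infinitely many ends for which Lemma~\ref{lem:links} holds. For each $l$, choose a ray $\zeta_l$ in the support of $\nu_{h_l}$.

We proceed in stages, starting with $r_0=0$. After stage $s$ we will have a radius $r_s>r_{s-1}$, infinite descending paths $R_1,\ldots,R_s$, and sets $J_1,\ldots,J_s\subset B_{r_s}$, such that:
\begin{itemize}
\item these $2s$ sets of vertices are pairwise disjoint, and no $R_i$ is a tail of any $\zeta_l$;
\item each $J_j$ has at most $k$ connected components in $G$, and is adjacent to $R_i\cap B_{r_j}$ for every $i\le j$.
\end{itemize}

At stage $s$, take a ray that differs from all the $\zeta_l$ and from the ends of $R_1,\ldots,R_{s-1}$. Let $R_s$ be a tail of it that avoids $B_{r_{s-1}}$ and $R_1,\ldots,R_{s-1}$. Choose $v_i\in R_i$ for $i\le s$ and $u_l\in\zeta_l$ for $l\le k$, so far along these paths that $D_{v_1},\ldots,D_{v_s},U$ are pairwise disjoint and avoid $B_{r_{s-1}}$. Take $r>r_{s-1}$ such that $B_r$ contains the segment of each $R_i$ up to $v_i$. Apply Lemma~\ref{lem:links}, and replace the part of $R_i$ from $v_i$ onwards by $R_i'$.

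The new paths $R_i$ are pairwise disjoint. They avoid $U$ and the earlier sets $J_j$, and $P_i$ avoids $R_j$ for $j\ne i$. Keep only the part of $P_i$ strictly after its last visit to $R_i$. This part ends in some $D_{u_l}$, and we extend it within $D_{u_l}$ to $u_l$. Let $J_s$ be the union of the $s$ paths so obtained. It avoids $B_{r_{s-1}}$ and all the $R_i$, it is adjacent to each $R_i$, and each of its components contains some $u_l$. Choose $r_s>r$ so that $B_{r_s}$ contains $J_s$ and its neighbors. This completes stage $s$.

The segment of $R_i$ up to its last vertex in $B_{r_s}$ is not changed after stage $s$. Let $Y_i$ be the increasing union of these segments over $s\ge i$. The sets $Y_i$ are connected, and all the sets $Y_i$ and $J_s$ are pairwise disjoint. Moreover, $Y_i$ is adjacent to $J_s$ whenever $i\le s$.

Say that $i$ and $j$ are {\em linked} if, for infinitely many $s$, some component of $J_s$ is adjacent to both $Y_i$ and $Y_j$. By the pigeonhole principle, among any $k+1$ indices two are linked. By Ramsey's theorem, there is an infinite set $I$ of pairwise linked indices. Assign to the pairs $i<j$ in $I$ distinct stages $s$ at which such a component exists, and add that component to $Y_i$. The enlarged sets $Y_i$, $i\in I$, form an infinite complete minor.
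\end{proof}

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem:graphends}
If $\ext\Psi=\{h_1,\ldots,h_k\}$ and $K$ is a finite set containing $o$, then $G\setminus K$ has at most $k$ infinite components.
\end{lemma}

\begin{proof}
Let $K'$ consist of $K$ and its neighbors. In each infinite component, choose vertices $y_n\to\infty$ such that $\g_o(\cdot,y_n)$ converges to a potential $h$. By \eqref{eq:entrance} and the uniqueness in Claim~\ref{claim:hm}, we have $\omega_{y_n}^{K'}\to\omega_h^{K'}$. So $\omega_h^{K'}$ is carried by that component. The measures obtained from different components are therefore linearly independent. All of them lie in the span of $\omega_{h_1}^{K'},\ldots,\omega_{h_k}^{K'}$.
\end{proof}

The next lemma again concerns the forest rooted at $K$ in a finite network. It involves an auxiliary finite graph $\Gamma$ whose vertex set $W$ is mapped into the network, not necessarily injectively. We write $w\in C(S)$ when the image of $w$ lies in $C(S)$. Claim~\ref{claim:fkg} applies to subsets of $W$ with this convention.

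\begin{lemma}\label{lem:finite}
For all $m,k\ge1$ and $\delta\in(0,1)$ there is $\eps>0$ with the following property. Let $S_0,\ldots,S_m$ be disjoint subsets of $K$, and put $C_i=C(S_i)$. Suppose that $\Gamma$ has at most $k$ components, and that
$$\P(w\in C_0)\ge\delta\quad\text{for all } w\in W\,,\qquad \P(W\cap C_i=\emptyset)\le\eps\quad\text{for } 1\le i\le m\,.$$
Then with probability at least $\delta^{m^2+k}/2$ there are $w_i\in W\cap C_i$, for $1\le i\le m$, such that each $w_i$ is joined to $W\cap C_0$ by a path in $\Gamma$ that avoids all $w_j$ with $j\ne i$.
\end{lemma}

\begin{proof}
Put $\theta=\delta^{m^2+k}/(2m^2)$ and $\eps=\delta^m\theta^{2m}$. Replace $\Gamma$ by a spanning forest with the same components, and choose a root in each component. Fix $i\ge1$, write $q(A)=\P(A\cap C_i=\emptyset)$, and call $A\subset W$ {\em heavy} if $q(A)\le\theta$. Note that $q(\{w\})\ge\delta$ for every $w$. We first show that
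\begin{itemize}
\item[($*$)] there are a set $Z_i\subset W$ with $|Z_i|\le m$ and disjoint heavy sets $A_{i,1},\ldots,A_{i,m}$ such that each component of $\Gamma\setminus Z_i$ meets at most one of these sets.
\end{itemize}

Repeat the following step as long as possible, but at most $m$ times. Among the vertices whose set of undeleted descendants in $\Gamma$ (including the vertex itself) is heavy, pick one farthest from its root. Add it to $Z_i$, and delete this set of descendants. Every edge that leaves a deleted set has an endpoint in $Z_i$. So if $m$ steps are made, then the deleted sets satisfy ($*$).

Otherwise $|Z_i|<m$, and no component of $\Gamma\setminus Z_i$ is heavy. Indeed, a component inside a deleted set was the set of undeleted descendants of a child of the chosen vertex, and any other component is the set of undeleted descendants of a root. Go through these components in some order and collect them into groups, closing each group as soon as its union becomes heavy. A closed group is the union of two sets that are not heavy, so it has $q>\theta^2$ by Claim~\ref{claim:fkg}. If fewer than $m$ groups were closed, then $W$ would be the union of $Z_i$, of these groups, and of a set that is not heavy. Claim~\ref{claim:fkg} would then give $q(W)\ge\delta^{m-1}\theta^{2m-1}>\eps$, contrary to our assumption. So there are $m$ closed groups, and they satisfy ($*$).

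Let $Z$ consist of $Z_1,\ldots,Z_m$ and the roots of $\Gamma$, so that $|Z|\le m^2+k$. By Claim~\ref{claim:fkg}, we have $\P(Z\subset C_0)\ge\delta^{m^2+k}$. Hence, with probability at least $\delta^{m^2+k}-m^2\theta=\delta^{m^2+k}/2$, we have $Z\subset C_0$ and $C_i\cap A_{i,j}\ne\emptyset$ for all $1\le i,j\le m$.

On this event, each $C_i$ with $i\ge1$ avoids $Z$ and meets at least $m$ components of $\Gamma\setminus Z$. So we can choose the vertices $w_i\in W\cap C_i$, one after another, in distinct components of $\Gamma\setminus Z$. Since $Z$ contains the roots, each of these components is adjacent to $Z$. We join $w_i$ to $Z$ through its own component.
\end{proof}

\subsection{Proof of Lemma \ref{lem:links}}
Fix $m$, $r$, the vertices $v_i$ and $u_l$, and a rational $\delta\in(0,1/2)$. Let $A$ be the event that the assumptions of the lemma hold and that $\nu_{h_l}(\partial D_{u_l})>2\delta$ for all $l$. Let $L$ be the event that the conclusion holds. It suffices to show that $L$ holds almost surely on $A$.

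Let $\eps$ be given by Lemma~\ref{lem:finite}. Take $n\ge r$ so large that $B_n$ contains all the $v_i$ and $u_l$. For a possible value $t$ of $T_n$, let $S_i$ be the set of descendants of $v_i$ in $t$, and let $S_0$ be the set of descendants of $u_1,\ldots,u_k$ in $t$. Call $t$ {\em suitable} if $S_0,\ldots,S_m$ are disjoint and
$$\omega_{h_l}^{V(t)}(S_0)\ge2\delta\quad\text{for all } l\,,\qquad \P\big(\text{some } D_{v_i}\text{ is finite}\mid t\subset T\big)\le\eps/2\,.$$
By \eqref{eq:nu} and L\'evy's zero-one law, almost surely on $A$ the tree $T_n$ is suitable for all large $n$. We will show that
\begin{equation}\label{eq:lower}
\P(L\mid t\subset T)\ge\delta^{m^2+k}/4\qquad\text{for every suitable } t\,.
\end{equation}
This bound does not depend on $n$, so another application of L\'evy's law then finishes the proof.

Every potential $h$ is a convex combination of $h_1,\ldots,h_k$, and therefore satisfies $\omega_h^{V(t)}(S_0)\ge2\delta$. By Claim~\ref{claim:quotient}(b), we can choose $N>n$ with $V(t)\subset B_{N-1}$ such that, in every $N$-quotient, the walk from every outer vertex first hits $V(t)$ in $S_0$ with probability at least $\delta$.

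Condition on $t\subset T$ and on $\Out_N$. The rest of $T$ is then the forest rooted at $V(t)$ in $H_N$. By Wilson's algorithm, $[w]\in C(S_0)$ has conditional probability at least $\delta$ for every $w\in W_N$. For $i\ge1$, the set $D_{v_i}$ is infinite exactly when $[w]\in C(S_i)$ for some $w\in W_N$. By Markov's inequality, with probability at least $1/2$ given $t\subset T$, the configuration outside $E_N$ is such that each of these $m$ events fails with conditional probability at most $\eps$. Fix such a configuration.

Define a graph $\Gamma$ on $W_N$ by joining $w$ and $w'$ if some path in $G\setminus K_N$ connects $D_w$ to $D_{w'}$ without meeting $D_{w''}$ for any other $w''\in W_N$. This is a version of the ray graphs of \cite{Bowler}, and it is $\Out_N$-measurable. The sets $D_w$, $w\in W_N$, are disjoint, infinite and connected. If two of them lie in the same component of $G\setminus K_N$, then following a path between them shows that they lie in the same component of $\Gamma$. So $\Gamma$ has at most $k$ components, by Lemma~\ref{lem:graphends}.

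By Lemma~\ref{lem:finite}, with conditional probability at least $\delta^{m^2+k}/2$ there are vertices $w_i\in W_N\cap D_{v_i}$ and paths in $\Gamma$ from $w_i$ to $W_N\cap U$ that avoid $w_j$ for $j\ne i$. Let $R_i'$ be an infinite descending path from $v_i$ through $w_i$. It is contained in $K_N\cup D_{w_i}$. The $i$th path in $\Gamma$ lifts to a path $P_i$ in $G\setminus K_N$ from $w_i$ to $U$ that avoids $D_{w_j}$ for all $j\ne i$. Thus $P_i$ avoids $R_j'$ for $j\ne i$, and it avoids $B_r\subset K_N$. So $L$ holds, and \eqref{eq:lower} follows. \qed

\end{document}
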